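\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\normal}{\trianglelefteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\newcommand{\binv}{\overline{\inv}}
\newcommand{\bdisc}{\overline{\disc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof of Alberts's Inductive Bound\\ for the Weak Form of Malle's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

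\begin{document}
\maketitle

\begin{abstract}
For a number field $K$ and a finite group $G$ with an abelian normal subgroup $N$, Alberts bounded the number of $G$-extensions of $K$ in terms of class group torsion summed over $G/N$-extensions. We give a short proof of this theorem for all admissible orderings and all local conditions. It rests on one lemma: two lifts of a $G/N$-extension that agree on inertia and on a bounded number of other elements differ by a homomorphism from a class group to $N$. No cohomology, local class field theory or Dirichlet series are used. The resulting inequality is finer than the comparison of exponents given by the original proof. We also correct one definition in the original statement, which is false without the correction.
\end{abstract}

\section{Introduction}

Fix a number field $K$ with absolute Galois group $G_K$, and a transitive group $G\subset S_n$. Write $N(K,G;X)$ for the number of degree $n$ extensions of $K$ in $\overline K$ whose Galois closure has permutation group $G$ and whose discriminant has norm less than $X$. For a subgroup $U\subset G$, let $a(U)$ be the least value of $\ind(g)=n-\#\{\text{orbits of }g\}$ on $U-\{1\}$. Malle \cite{Mal} made the following prediction.

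\begin{conjecture}[weak form of Malle's conjecture]
We have $X^{1/a(G)}\ll N(K,G;X)\ll X^{1/a(G)+\epsilon}$ for every $\epsilon>0$ and all large $X$.
\end{conjecture}

The cases of the upper bound most relevant here are:
\begin{itemize}
\item abelian groups, due to Wright \cite{Wri};
\item $\ell$-groups and regular nilpotent groups, due to Kl\"uners--Malle \cite{KM};
\item all nilpotent groups, due to Alberts \cite{Alb}, with a shorter proof by Kl\"uners--Wang \cite{KW} and refinements in \cite{Klu,KP};
\item all solvable groups, assuming that class group torsion is small on average, again due to Alberts \cite{Alb}.
\end{itemize}

Both of Alberts's results come from one inductive theorem. Let $N\normal G$ be abelian. For a surjection $\rho:G_K\to G/N$, let $M_\rho$ be the fixed field of $\rho^{-1}(C_G(N)/N)$, where $C_G(N)$ is the centralizer. Put
\[
h(\rho)=|\Hom(\Cl(M_\rho),N)|,\qquad H(X)=\sum_{\Nm\bdisc(\rho)<X}h(\rho).
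\]
Here $\Nm$ is the absolute norm, and $\bdisc(\rho)$ records at each prime the least discriminant exponent of a local lift of $\rho$ (Definition \ref{def:bar}). Alberts's theorem compares $N(K,G;X)$ with the larger of $X^{1/a(N)}$ and $H(X)$. We prove it in the following form.

\begin{theorem}\label{thm:intro}
For every $\epsilon>0$ and all $X\ge1$,
\[
N(K,G;X)\ll X^{\epsilon}\sup_{1\le Y\le X}(X/Y)^{1/a(N)}H(Y).
\]
In particular, if $H(X)\ll X^\theta$, then $N(K,G;X)\ll\max\{X^{1/a(N)+\epsilon},X^{\theta+\epsilon}\}$.
\end{theorem}

The proof in \cite{Alb} uses four lemmas. The lifts of $\rho$ are parametrized by crossed homomorphisms (Lemma 4.1 there), and the fibers of their restriction to $M_\rho$ are bounded (Lemma 4.2). The resulting ramified characters of $M_\rho$ are counted, uniformly in $M_\rho$, by local and global class field theory (Lemma 3.2). The total is then estimated through Dirichlet series (Lemma 3.1).

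A second proof for the discriminant is contained in work of Alberts--Lemke Oliver--Wang--Wood \cite[Theorem 1.11]{ALOWW}, which also gives asymptotics that we do not recover. They bound each fiber using an unramified Galois cohomology group and an Euler product of local terms over $K$ \cite[Section 6]{ALOWW}, and compare that cohomology group with class groups separately. The short argument of \cite{KW} treats the nilpotent corollary, not the inductive theorem.

Our simplification is to prescribe the ramification over $K$ \emph{before} passing to $M_\rho$, and to prescribe with it the values of the lift on representatives for $\Gal(M_\rho/K)$. Two homomorphisms agree on a subgroup, so two lifts with the same data agree on inertia at every place of $M_\rho$. Their quotient is therefore an unramified character, and it determines one lift from the other. Ramified characters of the varying field $M_\rho$ never have to be counted, and the only class field theory needed is the Hilbert class field. What remains is to count ideals of $K$.

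Several ingredients are borrowed. Fibering over $\rho$, the invariant $\bdisc$, and dividing two lifts over $M_\rho$ are from \cite{Alb}; for central $N$ this division is the usual twist by a character \cite{KM,Klu}. Bounding each fiber uniformly by local data over $K$ times an unramified contribution is the strategy of \cite{ALOWW}, and Lemma \ref{lem:key} can be viewed as an elementary substitute for inflation--restriction in that strategy. Koymans--Pagano \cite{KP} describe nilpotent extensions by their values on generators of tame inertia. Fixing the ramification and then counting ideals is also the method of \cite{EV,KW}.

\subsection{Conditional Results}

The general form of Theorem \ref{thm:intro} recovers \cite[Corollaries 1.4 and 1.6]{Alb}. The two hypotheses are stated in Section \ref{sec:cor}.

\begin{corollary}[Alberts]\label{cor:solv}
Assume the average torsion conjecture or the $\ell$-torsion conjecture. Then $N(K,G;X)\ll X^{1/a(G)+\epsilon}$ for every solvable transitive group $G$.
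\end{corollary}

\subsection{Unconditional Results}

For central $N$ we have $M_\rho=K$, so $h(\rho)$ is constant. This gives \cite[Corollary 1.8]{Alb}.

\begin{corollary}[Alberts]\label{cor:nil}
We have $N(K,G;X)\ll X^{1/a(G)+\epsilon}$ for every nilpotent transitive group $G$.
\end{corollary}

\subsection{Admissible Orderings and Restricted Local Conditions}\label{sub:statement}

Like \cite[Theorem 2.6]{Alb}, our Theorem \ref{thm:main} allows any admissible ordering and arbitrary local conditions at all places. Two points in the original statement need care.

First, the exponent replacing $a(N)$ is defined there by local maps that send the \emph{decomposition} group into $N$. It must be defined by those that send the \emph{inertia} group into $N$. The original proof needs this change, and the statement is false without it. The change does not affect Theorem \ref{thm:intro}.

Second, the bound is displayed there with $H(X)$ itself inside the maximum. The proof there establishes the bound with any power $X^\theta\gg H(X)$ in its place, and this is the form used in the applications. We prove that form. We also prove the displayed form for an unbounded set of $X$, which is what it asserts under the convention of \cite[Section 1]{Alb} that $f\gg g$ means $\limsup f/g>0$. It holds for all $X$ when $\log H(X)/\log X$ converges, but we show that it does not hold for all $X$ in general.

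\subsection{Layout of the Paper}

Section \ref{sec:def} states the general theorem. Its whole proof is in Sections \ref{sec:lemma} and \ref{sec:proof}. Section \ref{sec:cor} deduces the corollaries, and Section \ref{sec:remarks} gives the two counterexamples just mentioned.

\section{Main Definitions and Statement of the Main Result}\label{sec:def}

From now on $G$ is any finite group, $N\normal G$ is abelian, and $q:G\to G/N$ is the quotient map. Homomorphisms are continuous. For each place $\p$ of $K$, fix decomposition and inertia groups $I_\p\subset D_\p\subset G_K$, with $I_\p=D_\p$ if $\p$ is infinite. A prime is a finite place, and ``almost all'' means all but finitely many. Implied constants may depend on $K$, $G$, the ordering, the local conditions and $\epsilon$, but never on $X$ or $\rho$. Except for $\Sigma[N]$, the following definitions are those of \cite{Alb}.

\begin{definition}
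An \textbf{admissible ordering} is a family of functions $\inv_\p:\Hom(I_\p,G)\to\Z_{\ge0}$ such that, for almost all primes $\p$,
\begin{equation}\label{eq:adm}
\inv_\p(\gamma)=0\iff\gamma(I_\p)=1.
\end{equation}
We evaluate $\inv_\p$ on maps from $D_\p$ or $G_K$ by restriction. For $\pi:G_K\to G$ we set $\inv(\pi)=\prod_\p\p^{\inv_\p(\pi)}$.
\end{definition}

\begin{definition}
A \textbf{family of local conditions} $\Sigma$ consists of a subset $\Sigma_\p\subset\Hom(D_\p,G)$ for each place. Let $N_{\inv}(K,\Sigma;X)$ count the surjections $\pi:G_K\to G$ with $\Nm\inv(\pi)<X$ and $\pi|_{D_\p}\in\Sigma_\p$ for all $\p$. Put
\[
a_{\inv}(\Sigma)=\liminf_{\Nm\p\to\infty}\ \min\{\inv_\p(\gamma):\gamma\in\Sigma_\p,\ \gamma(I_\p)\ne1\},
\]
where $\min\emptyset=\infty$ and $1/\infty=0$. Define two further families by
\[
\Sigma[N]_\p=\{\gamma\in\Sigma_\p:\gamma(I_\p)\subset N\},\qquad
(q_*\Sigma)_\p=\{q\circ\gamma:\gamma\in\Sigma_\p\}.
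\]
\end{definition}

\begin{definition}\label{def:bar}
For $\gamma:I_\p\to G/N$, let $\binv_\p(\gamma)$ be the least value of $\inv_\p$ on the lifts $I_\p\to G$ of $\gamma$. For $\rho:G_K\to G/N$, set $\binv(\rho)=\prod_\p\p^{\binv_\p(\rho)}$.
\end{definition}

If $\gamma$ has no lift we assign it the value $0$; this never happens for maps in $q_*\Sigma$. With $h(\rho)$ as in the introduction, we now write
\[
H(X)=\sum_{\substack{\rho:G_K\twoheadrightarrow G/N\text{ satisfying }q_*\Sigma\\ \Nm\binv(\rho)<X}}h(\rho).
\]
This sum is finite by Hermite's theorem.

\begin{theorem}\label{thm:main}
Let $\inv$ be an admissible ordering, $\Sigma$ a family of local conditions, and $a=a_{\inv}(\Sigma[N])$. For every $\epsilon>0$ and all $X\ge1$,
\begin{equation}\label{eq:main}
N_{\inv}(K,\Sigma;X)\ll X^\epsilon\sup_{1\le Y\le X}(X/Y)^{1/a}H(Y).
\end{equation}
Consequently, Alberts's bound
\begin{equation}\label{eq:alb}
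N_{\inv}(K,\Sigma;X)\ll\max\{X^{1/a+\epsilon},\,X^\epsilon H(X)\}
\end{equation}
holds in each of the following senses:
\begin{enumerate}
\item[(a)] for all $X$, with $H(X)$ replaced by any power $X^\theta\gg H(X)$;
\item[(b)] as written for all $X$, if $\log H(X)/\log X$ converges;
\item[(c)] as written for an unbounded set of $X$, with no hypothesis on $H$.
\end{enumerate}
\end{theorem}

For $G\subset S_n$ the discriminant is an admissible ordering. Its exponent at a prime $\p\nmid|G|$ is $\ind(g)$, where $g$ generates the image of inertia. Hence $a\ge a(N)$, and Theorem \ref{thm:intro} follows by imposing no local conditions.

\section{A Technical Lemma}\label{sec:lemma}

We use four textbook facts. See \cite[Chapter VII]{NSW} for the first and \cite[Chapters II, VI and XI]{Lang} for the others.
\begin{enumerate}
\item[(F1)] For a prime $\p\nmid|G|$, let $\tau_\p\in I_\p$ lift a topological generator of tame inertia. Then $\gamma\mapsto\gamma(\tau_\p)$ is a bijection $\Hom(I_\p,G)\to G$.
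\item[(F2)] Each completion $K_\p$ has finitely many extensions of each degree, so $\Hom(D_\p,G)$ is finite.
\item[(F3)] There are $O(Z)$ nonzero integral ideals of $K$ of norm at most $Z$.
\item[(F4)] For a number field $M$, the maximal abelian extension unramified at all places has Galois group $\Cl(M)$.
\end{enumerate}

For each surjection $\rho:G_K\to G/N$, fix a set $T_\rho\subset G_K$ of coset representatives for the normal subgroup $G_{M_\rho}=\rho^{-1}(C_G(N)/N)$. Note that $|T_\rho|\le|G|$.

\begin{lemma}\label{lem:key}
A set of lifts $G_K\to G$ of $\rho$ that all agree on $T_\rho$ and on every $I_\p$ has at most $h(\rho)$ elements.
\end{lemma}

\begin{proof}
Write $M=M_\rho$ and fix a member $\pi_0$ of the set. To each member $\pi$ attach the map
\[
\chi:G_M\to N,\qquad \chi(x)=\pi(x)\pi_0(x)^{-1}.
\]
It is a homomorphism, because $\pi_0(G_M)$ centralizes $N$:
\[
\chi(xy)=\pi(x)\chi(y)\pi_0(x)^{-1}=\chi(x)\chi(y).
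\]
It determines $\pi$, because $G_K=G_MT_\rho$.

Since $\pi$ and $\pi_0$ agree on $T_\rho$ and on $I_\p$, they agree on $tI_\p t^{-1}$ for all $t\in T_\rho$. Thus $\chi$ kills the groups $tI_\p t^{-1}\cap G_M$. As $G_K=G_MT_\rho$, every inertia group of $M$ is $G_M$-conjugate to one of these. So $\chi$ is unramified at all places, and by (F4) it is one of the $h(\rho)$ homomorphisms $\Cl(M)\to N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $b=a$ if $a$ is finite, and $b=1/\epsilon$ otherwise. Call a prime $\p\nmid|G|$ \emph{good} if \eqref{eq:adm} holds at $\p$ and $\inv_\p(\gamma)\ge b$ for every ramified $\gamma\in\Sigma[N]_\p$. Since $a$ is a lower limit of values in $\Z\cup\{\infty\}$, almost all places are good.

Let $\pi$ be counted by $N_{\inv}(K,\Sigma;X)$. Put $\rho=q\circ\pi$, and let $\f$ be the product of the good primes that ramify in $\pi$ but not in $\rho$. At a prime dividing $\f$ we have $\inv_\p(\pi)\ge b$ and $\binv_\p(\rho)=0$. At every prime we have $\inv_\p(\pi)\ge\binv_\p(\rho)$. Hence
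\begin{equation}\label{eq:size}
(\Nm\f)^b\cdot\Nm\binv(\rho)\le\Nm\inv(\pi)<X.
\end{equation}

We claim that each pair $(\rho,\f)$ comes from $O(X^\epsilon h(\rho))$ maps $\pi$. The pair determines the set $R$ of good primes ramified in $\pi$. Record the values of $\pi$ on $T_\rho$ and on $\tau_\p$ for $\p\in R$, and its restrictions to $D_\p$ at the finitely many places that are not good. By (F2) the number of possible records is
\[
\ll|G|^{|T_\rho|+|R|}\ll\prod_{\p\in R}(\Nm\p)^\epsilon\le X^\epsilon.
\]
Here we used that $|G|\le(\Nm\p)^\epsilon$ for almost all $\p$, and that each $\p\in R$ divides $\inv(\pi)$. By (F1) the record determines $\pi$ on every $I_\p$. Lemma \ref{lem:key} therefore allows at most $h(\rho)$ maps per record, which proves the claim.

By \eqref{eq:size}, $\Nm\binv(\rho)$ lies in one of the $O(\log 2X)$ intervals $[Y/2,Y)$ with $Y=X/2^j>1$ and $j\ge0$. For each such $\rho$, \eqref{eq:size} and (F3) leave $O((X/Y)^{1/b})$ choices of $\f$. By the claim, the interval accounts for
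\[
\ll X^\epsilon(X/Y)^{1/b}H(Y)\le X^{2\epsilon}(X/Y)^{1/a}H(Y)
\]
maps $\pi$. Summing over the intervals and renaming $\epsilon$ gives \eqref{eq:main}.

The consequences are formal. Part (a) holds because $(X/Y)^{1/a}Y^\theta\le X^{\max\{1/a,\theta\}}$ for $1\le Y\le X$. If $\log H(X)/\log X\to\theta$, then $X^{\theta-\epsilon}\le H(X)\le X^{\theta+\epsilon}$ for large $X$, so (b) follows from (a). For (c), put $F(Y)=H(Y)/Y^{1/a}$. If $F$ is bounded, the right side of \eqref{eq:main} is $O(X^{1/a+\epsilon})$. If not, there are arbitrarily large $X$ with $\sup_{1\le Y\le X}F(Y)\le2F(X)$, and for these it is $O(X^\epsilon H(X))$.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

Write $L_\pi$ for the fixed field of $\ker\pi$. We use the \emph{average torsion conjecture} \cite[Conjecture 1.3]{Alb} in the following form. For every finite solvable $G$, every $\inv$ and $\Sigma$, and every finite abelian $A$, the mean of $|\Hom(\Cl(L_\pi),A)|$ over the maps counted by $N_{\inv}(K,\Sigma;X)$ is $O(X^\epsilon)$.

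The \emph{$\ell$-torsion conjecture} asserts that $|\Cl(L)[\ell]|\ll|\disc(L/\Q)|^\epsilon$ for each prime $\ell$, as $L$ ranges over fields of a fixed degree. It implies the average version, because $|\disc(L_\pi/\Q)|\ll(\Nm\inv(\pi))^{|G|}$ and $|\Hom(\Cl(L),A)|\le\prod_\ell|\Cl(L)[\ell]|^{v_\ell(|A|)}$. Corollaries \ref{cor:solv} and \ref{cor:nil} are therefore cases of the next statement.

\begin{corollary}
Suppose that $G$ is nilpotent, or that $G$ is solvable and the average torsion conjecture holds. Then $N_{\inv}(K,\Sigma;X)\ll X^{1/a_{\inv}(\Sigma)+\epsilon}$ for every $\inv$ and $\Sigma$.
\end{corollary}

\begin{proof}
Fix a positive integer $b\le a_{\inv}(\Sigma)$. For almost all $\p$, replacing $\inv_\p(\gamma)$ by $\max\{\inv_\p(\gamma),b\}$ on all nontrivial $\gamma$ changes no value on $\Sigma_\p$. So we may assume that
\begin{equation}\label{eq:floor}
\inv_\p(\gamma)\ge b\quad\text{for almost all $\p$ and all nontrivial $\gamma:I_\p\to G$.}
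\end{equation}
It suffices to show that \eqref{eq:floor} implies $N_{\inv}(K,\Sigma;X)\ll X^{1/b+\epsilon}$. We induct on $|G|$, the trivial group being clear.

Choose an abelian normal subgroup $N\ne1$, central if $G$ is nilpotent. By (F1), at almost all $\p$ every map $I_\p\to G/N$ has a lift. The trivial map has the trivial lift, and a nontrivial map has only nontrivial lifts. So $\binv$ is admissible and satisfies \eqref{eq:floor}, and by induction $N_{\binv}(K,q_*\Sigma;X)\ll X^{1/b+\epsilon}$.

In the nilpotent case $h(\rho)$ is constant. In the solvable case $h(\rho)\ll|\Hom(\Cl(L_\rho),N)|$, since restriction of unramified characters from $M_\rho$ to $L_\rho$ has kernel inside $\Hom(\Gal(L_\rho/M_\rho),N)$; hence $h(\rho)$ has mean $O(X^\epsilon)$. In both cases $H(X)\ll X^{1/b+2\epsilon}$. Since $a\ge b$, Theorem \ref{thm:main}(a) completes the induction.
\end{proof}

\section{Remarks on the Statement}\label{sec:remarks}

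Two examples justify the points made in Section \ref{sub:statement}. In both, $K=\Q$, the group $G=C_3\times C_2$ acts regularly, $N=C_3$, and we order by discriminant. A surjection onto $G$ is a pair consisting of a cubic character and a quadratic character $\rho$, say of conductors $f$ and $d$. We have $h(\rho)=1$ and $\Nm\bdisc(\rho)=d^3$. When $f$ and $d$ are coprime, the discriminant has norm $f^4d^3$.

\medskip
\textbf{Example 1: the exponent must be defined using inertia.} In place of $\Sigma[N]$, \cite[Definition 2.3]{Alb} uses $\Sigma(N)_p=\Sigma_p\cap\Hom(D_p,N)$. Let $\Sigma_p$ require that the quadratic component be the local character of $\Q(i)$, and that the cubic component be unramified unless $p\equiv3\pmod 4$. Then $H(X)\le1$. The set $\Sigma(N)_p$ is empty unless $p\equiv1\pmod4$, in which case all its members are unramified. So $a_{\disc}(\Sigma(N))=\infty$, and the bound with this exponent would be $O(X^\epsilon)$.

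However, each prime $p\equiv7\pmod{12}$ is the conductor of a cubic character, which gives a pair satisfying $\Sigma$ with discriminant of norm $64p^4$. Thus $N_{\disc}(\Q,\Sigma;X)\gg X^{1/4}/\log X$ for all large $X$.

\medskip
\textbf{Example 2: inequality \eqref{eq:alb} need not hold for all $X$.} Put $Y_1=3$ and $Y_{j+1}=\exp(4^{Y_j})$. Let $\Sigma$ require only that $\rho$ be unramified at the primes outside $\bigcup_j(Y_j,2Y_j]$. Then $a=4$. Take $Y=Y_j$ with $j$ large, and $X=Y^6$.

An allowed conductor $d<Y^2$ is odd and squarefree, and determines $\rho$. It has at most one prime factor in $(Y,2Y]$, and its other prime factors are at most $2Y_{j-1}$. Hence
\[
H(X)\le(1+Y)\,2^{2Y_{j-1}}=(1+Y)\log Y,
\]
and the right side of \eqref{eq:alb} is $O(Y^{3/2+6\epsilon})$. On the other hand, any primes $d\in(Y,2Y]$ and $f<Y^{3/4}/2$ with $f\equiv1\pmod3$ satisfy $f^4d^3<X$. So
\[
N_{\disc}(\Q,\Sigma;X)\gg Y^{7/4}/(\log Y)^2,
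\]
and \eqref{eq:alb} fails along these $X$ when $\epsilon<1/24$. The intermediate scales in \eqref{eq:main} therefore cannot be dropped in general.

\medskip
For the discriminant with no local conditions, we do not know whether \eqref{eq:alb} holds for all $X$ without a hypothesis such as (b). The argument of \cite{Alb} does not decide this either, and the corollaries do not need it.

\end{document}
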